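\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[linesnumbered,vlined,ruled]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}
\newcommand{\M}{\mathbf{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}

\title{Ultra-Resilient Superimposed Codes:\\ Deterministic Construction and the Price of Universality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An ultra-resilient superimposed code (URSC) is a family of $n$ binary codewords in which, for every $k$, any $k-1$ arbitrarily shifted codewords disturb less than an $\alpha$ fraction of the ones in a suitable prefix of any other codeword. The length of that prefix is the elongation of the code. De Marco and Kowalski introduced these codes and gave a Las Vegas construction with elongation $O(k^2\alpha^{-2-\epsilon}\log n)$.

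We give a deterministic polynomial-time construction with elongation $O((k/\alpha)^2\log(2/\alpha)\log n)$. We also show that the factor $\log(2/\alpha)$ comes from serving all $k$ at once. For small $\alpha$ and large $n$, it is necessary for codes whose prefixes have weight $\Omega((k/\alpha)\log n)$, as ours do, and it multiplies the known lower bound for arbitrary codes.

When $\alpha$ is unknown as well, we obtain an exact criterion. For nondecreasing $f$, a single code can have elongation $O((k/\alpha)^2f(k/\alpha)\log n)$ for all $k$ and all $\alpha\ge 1/n$ if and only if $\sum_j 1/f(2^j)$ converges.
\end{abstract}

\section{Introduction}

\emph{Superimposed codes} go back to Kautz and Singleton~\cite{KS}. Such a code is a binary matrix in which each of any $k$ columns has a 1 in some row where the other $k-1$ have 0. If the columns are read as transmission schedules, each of $k$ active stations gets a round to itself.

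This guarantee presupposes that the stations start together and that $k$ is known when the code is built. It can also be destroyed by a single corrupted bit. De Marco and Kowalski~\cite{DK} removed the three restrictions at once with their \emph{ultra-resilient superimposed codes}. Their construction is randomized, and it exceeds the bound $O((k/\alpha)^2\log n)$ for aligned codes with known $k$ by a factor $\alpha^{-\epsilon}$, where $\alpha$ is the tolerated fraction of disturbed ones.

This paper removes the randomness, reduces the excess to a logarithm, and explains where the logarithm comes from.

\subsection{Our contributions and comparison with earlier work}

We describe the codes informally, state our results next to the earlier bounds, and then outline the methods and applications. Logarithms are binary, and throughout we write
\[
K=k/\alpha .
\]

\subsubsection{Ultra-resilient superimposed codes}

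Call a 1 of a codeword \emph{isolated} if none of the other $k-1$ codewords has a 1 in the same row or in an adjacent row. An $(n,\alpha)$-URSC has three features.
\begin{itemize}
\item[\textbf{(a)}] \textbf{Shift resilience.} The other codewords may be shifted cyclically by arbitrary amounts.
\item[\textbf{(b)}] \textbf{Flip resilience.} More than a $1-\alpha$ fraction of the ones are isolated.
\item[\textbf{(c)}] \textbf{Universality.} One matrix serves every $k\le n$. The guarantee for $k$ concerns the rows up to $\tau(n,k)$, the \emph{elongation}.
\end{itemize}

\paragraph*{Comparison of bounds.}
For classic superimposed codes, Porat and Rothschild~\cite{PR} achieve length $O(k^2\log n)$ deterministically. The lower bound is $\Omega(k^2\log n/\log k)$ for $n$ large compared with $k$~\cite{DR,Ru,Fu}. With flip resilience, but aligned codewords and known $k$, the corresponding bounds are $O(K^2\log n)$ and $\Omega(K^2\log n/\log K)$; see Rescigno and Vaccaro~\cite{RV} and, for existence, de Wolf~\cite{dW}. Shifted codewords with known $k$ were studied in~\cite{AGM,DBB}, among others. Robust shift-invariant codes also appear in a talk by Vaccaro summarized in~\cite[Section~3.10]{Report}; we have not seen the underlying paper.

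With all three features, the best bound we know of is the main theorem of~\cite{DK}: a Las Vegas construction with elongation $O(K^2\alpha^{-\epsilon}\log n)$ for any fixed $\epsilon>0$. Our main result, Theorem~\ref{thm:main}, improves it as follows.
\begin{quote}
\emph{A deterministic polynomial-time algorithm constructs an $(n,\alpha)$-URSC with elongation $O(K^2\log(2/\alpha)\log n)$.}
\end{quote}
The same code has elongation $O(K^2\log k\,(\log\log 4k)^2\log(n/\alpha))$. For bounded $k$ and $\alpha\ge n^{-O(1)}$ this is $O(\alpha^{-2}\log n)$, with no excess at all. For constant $\alpha$ our elongation has the same order as in~\cite{DK}, and the gain is determinism.

The lower bounds above concern one value of $k$ at a time. Theorem~\ref{thm:lower} uses many values together.
\begin{quote}
\emph{Let $\alpha\le 1/32$ and $n\ge\alpha^{-24}$. Every $(n,\alpha)$-URSC has elongation $\Omega(K^2\log n)$ for some $k\le\lceil 1/\alpha\rceil$. If its prefixes have average weight $\Omega(K\log n)$, the bound rises to $\Omega(K^2\log(1/\alpha)\log n)$.}
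\end{quote}
The first bound exceeds the known one by a factor of order $\log(1/\alpha)$. For $\alpha=n^{-1/24}$ it separates universal codes from codes for known $k$ by a factor $\Omega(\log n)$. The second shows that Theorem~\ref{thm:main} is optimal among codes of that weight. For lighter codes a gap of $O(\log K)$ remains, as it does for known $k$, and we do not close it.

No gap remains for \emph{oblivious} codes, which must be $(n,\alpha)$-URSCs for all $\alpha\in[1/n,1]$ simultaneously (Theorems~\ref{thm:obl} and~\ref{thm:iff}).
\begin{quote}
\emph{For nondecreasing $f$, oblivious codes with elongation $O(K^2f(K)\log n)$ exist if and only if $\sum_j1/f(2^j)<\infty$.}
\end{quote}
Thus $f(K)=\log K\,(\log\log 4K)^2$ is achievable and $f(K)=\log K\,\log\log 4K$ is not. Finally, if resilience is required only on a final segment covering three quarters of the prefix, then $O(K^2\log n)$ rows suffice for all $k$ and $\alpha\ge1/n$ at once (Theorem~\ref{thm:obl}(b)).

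\paragraph*{Techniques.}
We take three ideas from~\cite{DK}: the density of ones decays like the inverse square root of the row index, an initial segment of small weight is written off, and sets of $k$ columns are controlled through pairs. A pairwise collision count of order $\log(1/\alpha)\log n$ already appears in their analysis, where it is absorbed into the power of $\alpha$. Left as it is, this factor $\log(1/\alpha)$ would enter the elongation squared.

We divide the rows into stages, one per scale, and thin out stage $j$ by a factor $h_j$. The expected number of collisions then adds up over the stages with weights $1/h_j$, while the deviation term is paid only once. Each column has exactly one 1 in each short frame of rows, as in~\cite{KS}. This fixes the weights and lets a counting argument handle all shifts together. The positions of the ones are chosen by the method of conditional expectations~\cite{Ra}, which is also the tool of~\cite{PR}.

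The lower bounds combine Plotkin's averaging argument~\cite{Pl} with the own-subset count of~\cite{EFF,Fu}. The new step is a feedback between scales. Weight at one scale forces collisions, and these force more weight at later scales. Summing collisions over scales is reminiscent of Erd\H{o}s's density bound for infinite Sidon sets~\cite[Chapter~II]{HR}. A feedback argument of a different kind gives lower bounds for randomized contention resolution in~\cite{Cai}.

\subsubsection{Applications}

\paragraph*{Contention resolution and beeping networks (Section~\ref{sec:app}).}
For asynchronous contention resolution with unknown $k$, latency $O(k^2\log n)$ was obtained existentially in~\cite{DKS} and by a Las Vegas construction in~\cite{DK}. We construct such schedules deterministically, with a bound on the fraction of collided transmissions that improves over time. The codes used by the beeping algorithms of~\cite{DK} can now also be constructed deterministically.

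\section{Formal definitions and notation}

The rows of a $t\times n$ binary matrix $\M$ are indexed by $\Z_t=\{0,\dots,t-1\}$. We identify column $v$ with the set $A_v\subseteq\Z_t$ of its ones, so that $A_v+s$ is a cyclic shift. The \emph{slipped} version of a set $Z$ is $Z^*=(Z-1)\cup Z\cup(Z+1)$. We write $[\rho]=\{0,\dots,\rho-1\}$ for the prefix with $\rho$ rows.

For $2\le k\le n$ and $0<\alpha\le1$, a set $P$ of rows is \emph{$(k,\alpha)$-resilient} if
\begin{equation}\label{eq:res}
|A_v\cap Z^*\cap P|<\alpha\,|A_v\cap P|,\qquad Z=\bigcup_{i=1}^{k-1}(A_{u_i}+s_i),
\end{equation}
for all distinct columns $v,u_1,\dots,u_{k-1}$ and all shifts $s_1,\dots,s_{k-1}$.

\begin{definition}[URSC~\cite{DK}]
A $t\times n$ binary matrix with $t\ge n$ is an \emph{$(n,\alpha)$-URSC with elongation $\tau$} if, for every $2\le k\le n$, we have $\tau(n,k)<t$ and the set $\{0,\dots,\tau(n,k)\}$ is $(k,\alpha)$-resilient.
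\end{definition}

\begin{definition}[Oblivious URSC]
A matrix is an \emph{oblivious URSC with elongation $\tau(n,k,\alpha)$} if it is an $(n,\alpha)$-URSC with elongation $\tau(\cdot,\cdot,\alpha)$ for every $\alpha\in[1/n,1]$.
\end{definition}

\section{Deterministic Construction of URSCs}

Section~\ref{sec:prop} fixes the layout of the matrix and gives a condition on pairs of columns that implies resilience. Sections~\ref{sec:random} and~\ref{sec:alg} analyze a random column and derandomize it. The remaining subsections choose the parameters.

\subsection{Stage Collision Property}\label{sec:prop}

The parameters are integers $n\ge2$, $J\ge0$, $B\ge1$ and $1\le h_0\le\dots\le h_J$. Put
\[
\lambda=\bigl\lceil 2\log(6n\,4^JB^2h_J)\bigr\rceil,\qquad N_j=2^jB\lambda,\qquad q_j=2^{j+2}Bh_j .
\]
The rows are divided into consecutive \emph{stages} $S_0,\dots,S_J$. Stage $S_j$ consists of $N_j$ consecutive \emph{frames} of $q_j$ rows each. A column is \emph{framed} if it has exactly one 1 in every frame. We write
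\[
S_{a,b}=S_a\cup\dots\cup S_b,\qquad H_{a,b}=\sum_{j=a}^b\frac1{h_j},\qquad t_b=|S_{0,b}|,\qquad t=t_J .
\]
Since $|S_j|=4^{j+1}B^2h_j\lambda$, we have
\begin{equation}\label{eq:len}
t_b\le\tfrac43|S_b|\le 6\cdot4^bB^2h_b\lambda,\qquad t\ge4^{J+1},\qquad \log(nt)\le\lambda .
\end{equation}
For the last inequality, note that $\lambda\ge8$, so $\log(nt)\le\lambda/2+\log\lambda\le\lambda$.

\begin{definition}[Stage Collision Property]
A matrix has the \emph{Stage Collision Property} if its columns are framed and, for all columns $u\ne v$, all $s\in\Z_t$ and all $0\le a\le b\le J$,
\begin{equation}\label{eq:scp}
|A_v\cap S_{a,b}\cap(A_u+s)|\le3\lambda(1+H_{a,b}).
\end{equation}
\end{definition}

\begin{lemma}\label{lem:suff}
Suppose that $\M$ has the Stage Collision Property. Let $2\le k\le n$, $0<\alpha\le1$ and $0\le b\le J$. Put $\ell=\lceil\log(2/\alpha)\rceil$ and $a=\max\{0,b-\ell\}$. If
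\[
2^bB\ge18(1+H_{a,b})K,
\]
then the prefix $[t_b]$ is $(k,\alpha)$-resilient.
\end{lemma}

\begin{proof}
Every column has weight $w=(2^{b+1}-1)B\lambda\ge2^bB\lambda$ in $[t_b]$. The number of its ones before stage $a$ is
\[
(2^a-1)B\lambda\le2^{b-\ell}B\lambda\le\alpha w/2 .
\]
The set $Z^*$ in~\eqref{eq:res} is a union of $3(k-1)$ shifts of columns other than $v$. By~\eqref{eq:scp},
\[
|A_v\cap S_{a,b}\cap Z^*|\le9(k-1)\lambda(1+H_{a,b})<\alpha\,2^bB\lambda/2\le\alpha w/2 .
\]
Adding the two bounds gives~\eqref{eq:res}.
\end{proof}

\subsection{Random columns}\label{sec:random}

Let $X$ be a random framed column, whose 1 in each frame is placed uniformly and independently. We bound its expected collisions with a fixed column in both directions. We use the following observation: a cyclic interval of $y$ rows meets at most $y/q+2$ frames of length at least $q$. Indeed, a frame that meets the interval either lies inside it or contains one of its two endpoints.

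\begin{lemma}\label{lem:mean}
For every framed column $A$, shift $s$ and stage $j$,
\[
\E|X\cap S_j\cap(A+s)|\le\frac{3N_j}{q_j},\qquad
\E|A\cap S_j\cap(X+s)|\le\frac{2N_j}{q_j}+1 .
\]
\end{lemma}

\begin{proof}
The first expectation equals $|A\cap(S_j-s)|/q_j$. The stages before $j$ contain at most $N_j-1$ ones of $A$ in total. The cyclic interval $S_j-s$ has $N_jq_j$ rows, so it meets at most $N_j+2$ frames of the stages $j,\dots,J$. Hence $|A\cap(S_j-s)|\le2N_j+1\le3N_j$.

For the second expectation, a row $r\in A\cap S_j$ contributes $1/q_i$, where $S_i$ is the stage containing $r-s$. The rows with $i\ge j$ contribute at most $N_j/q_j$ together. For a fixed $i<j$, the interval $S_i+s$ contains at most $N_iq_i/q_j+2$ elements of $A\cap S_j$. These contribute at most $N_i/q_j+2/q_i$. Finally, $\sum_{i<j}N_i<N_j$, and $\sum_i2/q_i\le1$ because $q_i\ge2^{i+2}$.
\end{proof}

\subsection{The construction algorithm}\label{sec:alg}

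Algorithm~\ref{alg} builds the columns one at a time. Each instance of~\eqref{eq:scp} that involves the new column and an earlier one asks the new column to have few ones in a fixed set $D$. The algorithm keeps a score for every such set and never lets the total score increase.

\begin{algorithm}[t]
\caption{Construct a matrix with the Stage Collision Property}\label{alg}
\KwIn{$n,J,B,h_0,\dots,h_J$}
\For{$v=1$ \KwTo $n$}{
 let $\mathcal D$ list the sets $S_{a,b}\cap(A_u+s)$ and $(A_u\cap S_{a,b})-s$, for all $u<v$, $s\in\Z_t$, $0\le a\le b\le J$\;
 set $A_v\gets\emptyset$, and $\phi_D\gets1$ for each entry $D$ of $\mathcal D$\;
 \For{each frame $F$}{
  for $x\in F$, let $m_D(x)=2^{|\{x\}\cap D|}\big/\bigl(1+|F\cap D|/|F|\bigr)$\;
  choose $x\in F$ minimizing $\sum_{D}\phi_D\,m_D(x)$ and add it to $A_v$\;
  set $\phi_D\gets\phi_D\,m_D(x)$ for each entry $D$\;
 }
}
\KwRet{the matrix with columns $A_1,\dots,A_n$}
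\end{algorithm}

\begin{lemma}\label{lem:alg}
Algorithm~\ref{alg} runs in time polynomial in $n$ and $t$, and its output has the Stage Collision Property.
\end{lemma}

\begin{proof}
Fix $v$. By~\eqref{eq:len}, the list has at most $nt(J+1)(J+2)\le nt^2$ entries. Let $D$ be an entry associated with the stages $a,\dots,b$. Since $N_j/q_j=\lambda/(4h_j)$, Lemma~\ref{lem:mean} gives
\[
\mu_D:=\sum_F\frac{|F\cap D|}{|F|}=\E|X\cap D|\le\tfrac34\lambda H_{a,b}+J+1 .
\]
The average of $m_D(x)$ over $x\in F$ is $1$, so $\sum_D\phi_D$ never increases. After the last frame we therefore have
\[
nt^2\ge\phi_D=\frac{2^{|A_v\cap D|}}{\prod_F(1+|F\cap D|/|F|)}\ge2^{|A_v\cap D|}e^{-\mu_D}.
\]
Take logarithms and use $\log e<3/2$ and $J+1\le\frac12\log t$. This gives
\[
|A_v\cap D|\le\log n+\tfrac{11}4\log t+\tfrac98\lambda H_{a,b}\le3\lambda(1+H_{a,b}).
\]
The first kind of entry yields~\eqref{eq:scp} for the ordered pair $(v,u)$, and the second kind yields it for $(u,v)$.

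Each score is a ratio of integers with $O(t\log t)$ bits, and there are at most $nt^2$ scores. All steps can thus be carried out exactly in polynomial time.
\end{proof}

We now choose the thinning factors so that every window used in Lemma~\ref{lem:suff} has $H_{a,b}\le1$.

\begin{theorem}\label{thm:main}
For every $n\ge2$ and $\alpha\in(0,1]$, a deterministic algorithm constructs, in time polynomial in $n$ and $1/\alpha$, an $(n,\alpha)$-URSC whose elongation satisfies
\[
\tau(n,k)=O\!\left(\frac{k^2}{\alpha^2}\,\log\frac2\alpha\,\log n\right)
\quad\text{and}\quad
\tau(n,k)=O\!\left(\frac{k^2}{\alpha^2}\,\log k\,(\log\log4k)^2\log\frac n\alpha\right)
\]
for all $2\le k\le n$, with absolute constants. Every column has at least $(k/\alpha)\log n$ ones in rows $0,\dots,\tau(n,k)$.
\end{theorem}

\begin{proof}
Run Algorithm~\ref{alg} with $\ell=\lceil\log(2/\alpha)\rceil$, $J=\lceil\log n\rceil$, $B=18\cdot2^\ell$ and
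\[
h_j=\min\Bigl\{\,2(\min\{\ell,J\}+1),\ \bigl\lceil4(j+2)\log^2(j+2)\bigr\rceil\Bigr\}.
\]
Then $36/\alpha\le B\le72/\alpha$ and $\lambda=O(\log(n/\alpha))$. By~\eqref{eq:len}, $t$ is at least $n$ and is polynomial in $n$ and $1/\alpha$.

Given $k$, take $b=\lceil\log k\rceil$ and $a=\max\{0,b-\ell\}$. There are at most $\min\{\ell,J\}+1$ stages between $a$ and $b$. Grouping terms by powers of two gives $\sum_{i\ge2}1/(i\log^2i)\le\pi^2/6$. Hence
\[
H_{a,b}\le\frac12+\frac14\cdot\frac{\pi^2}6<1 .
\]
Since $2^bB\ge36K$, Lemma~\ref{lem:suff} applies, and we may take $\tau(n,k)=t_b-1$. The weight of this prefix is at least $2^bB\lambda\ge K\log n$.

By~\eqref{eq:len}, $t_b=O(K^2h_b\lambda)$. The second term in the definition of $h_b$ gives the second bound. For the first bound, put $x=\log(2/\alpha)$ and $y=\log n$. Then $h_b\lambda=O(\min\{x,y\}(x+y))=O(xy)$.
\end{proof}

\subsection{Codes for unknown $\alpha$}

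\begin{theorem}\label{thm:obl}
The following can be constructed deterministically in time polynomial in $n$.
\begin{itemize}
\item[(a)] An oblivious URSC with elongation $O(K^2\log^2(2/\alpha)\log n)$.
\item[(b)] A matrix that has, for all $2\le k\le n$ and $\alpha\in[1/n,1]$, a $(k,\alpha)$-resilient interval $\{\rho',\dots,\rho-1\}$ with $\rho'\le\rho/4$ and $\rho=O(K^2\log n)$. The matrix of (a) has this property.
\item[(c)] An oblivious URSC with elongation $O(K^2f(K)\log n)$, where $f:[2,\infty)\to[1,\infty)$ is any fixed nondecreasing function with $\sigma=\sum_{j\ge1}1/f(2^j)<\infty$. Here the values $\lceil f(2^j)\rceil$ are given, and the constants depend on $f$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Take $B=1$ and all $h_j=1$. For given $k$ and $\alpha$, let $\ell$ and $a$ be as in Lemma~\ref{lem:suff}, with $b=\lceil\log(18(\ell+2)K)\rceil$. Let $J$ be the largest such $b$, attained at $k=n$ and $\alpha=1/n$. Then $\lambda=O(\log n)$ and $n\le t\le n^{O(1)}$. Since $H_{a,b}\le\ell+1$, Lemma~\ref{lem:suff} applies, and $t_b=O(K^2\ell^2\log n)$.

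(b) In the same matrix, use the stage $S_b$ with $b=\lceil\log(18K)\rceil\le J$. Each column has $2^b\lambda$ ones there. By~\eqref{eq:scp}, at most $18(k-1)\lambda<\alpha2^b\lambda$ of them lie in $Z^*$. The claims about the endpoints follow from~\eqref{eq:len}.

(c) Take $J=\lfloor2\log n\rfloor$, $B=\lceil36(\sigma+3)\rceil$, $h_0=1$ and $h_j=\min\{2^j,\lceil f(2^j)\rceil\}$ for $j\ge1$. Again $\lambda=O(\log n)$ and $n\le t\le n^{O(1)}$. Moreover $H_{0,J}\le\sigma+2$. For $b=\lfloor\log K\rfloor$ we have $1\le b\le J$ and $2^bB\ge18(\sigma+3)K$, so Lemma~\ref{lem:suff} applies. Finally $h_b\le2f(K)$, and~\eqref{eq:len} gives the bound.
\end{proof}

\subsection{Shorter codes for bounded contention}\label{sec:short}

Suppose that only $k\le\Delta$ has to be served, where $2\le\Delta\le n$, and drop the requirement $t\ge n$. The proof of Theorem~\ref{thm:main} applies unchanged with $J=\lceil\log\Delta\rceil$. It gives the same elongation for $2\le k\le\Delta$ and total length $O((\Delta/\alpha)^2\log(2/\alpha)\log n)$.

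\section{Lower Bounds: the Price of Universality}

This section uses~\eqref{eq:res} only with zero shifts and without slipping, so its bounds hold even for aligned codewords. Namely, if $[\rho]$ is $(k,\alpha)$-resilient, then for every column $v$ and every set $U$ of at most $k-1$ other columns,
\begin{equation}\label{eq:al}
\Bigl|A_v\cap[\rho]\cap\bigcup_{u\in U}A_u\Bigr|<\alpha\,|A_v\cap[\rho]| .
\end{equation}
Let $p_r$ be the fraction of columns with a 1 in row $r$. The \emph{average weight} of $[\rho]$ is $\bar w(\rho)=\sum_{r<\rho}p_r$.

\subsection{An inequality across scales}

We first show that resilience forces the weight to dominate the collisions.

\begin{lemma}\label{lem:avg}
If $[\rho]$ is $(k,\alpha)$-resilient, then
\[
\sum_{r<\rho,\ p_r\ge2/n}p_r\min\{1,kp_r\}\le8\alpha\,\bar w(\rho).
\]
\end{lemma}

\begin{proof}
Choose $v$ uniformly. Then choose $k-1$ columns independently and uniformly from those different from $v$. Consider a row with $p_r\ge2/n$. Given that $v$ has a 1 there, each other chosen column has a 1 there with probability $(np_r-1)/(n-1)\ge p_r/2$. At least one of them does so with probability at least
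\[
1-e^{-(k-1)p_r/2}\ge\tfrac12\min\{1,kp_r/4\}\ge\tfrac18\min\{1,kp_r\}.
\]
Now take expectations in~\eqref{eq:al}.
\end{proof}

The next lemma captures the feedback between weight and collisions.

\begin{lemma}\label{lem:growth}
For a nonnegative sequence $(x_r)$, put $W(\rho)=\sum_{r<\rho}x_r$ and $Q(\rho)=\sum_{r<\rho}x_r^2$. Let $g>0$ and $0<\kappa_0\le\dots\le\kappa_m$, and let $T_0,\dots,T_m>0$ satisfy $T_{i+1}\ge4T_i$. Suppose that for each $i$ there is an integer $\rho_i\le T_i$ with
\[
W(\rho_i)\ge\kappa_i\bigl(g+Q(\rho_i)\bigr).
\]
Then $\sum_{i=0}^m\kappa_i^2/T_i\le4/g$.
\end{lemma}

\begin{proof}
Replacing $\rho_i$ by $\min_{i'\ge i}\rho_{i'}$ preserves the hypotheses, so assume $\rho_0\le\dots\le\rho_m$. Put $\rho_{-1}=0$ and $e_l=Q(\rho_l)-Q(\rho_{l-1})$. For $l\le i$, the Cauchy--Schwarz inequality gives
\[
W(\rho_l)-W(\rho_{l-1})\le\sqrt{T_le_l}\le2^{l-i}\sqrt{T_ie_l}.
\]
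Summing over $l$ and applying Cauchy--Schwarz again,
\[
\frac{W(\rho_i)^2}{T_i}\le\Bigl(\sum_{l\le i}2^{l-i}\sqrt{e_l}\Bigr)^2\le2\sum_{l\le i}2^{l-i}e_l .
\]
Therefore $\sum_{i\le j}W(\rho_i)^2/T_i\le4Q(\rho_j)$ for every $j$. This is a form of Hardy's inequality.

Define $z_{-1}=g$ and $z_j=g+\frac14\sum_{i\le j}W(\rho_i)^2/T_i$. Then $z_j\le g+Q(\rho_j)\le W(\rho_j)/\kappa_j$, so
\[
z_j-z_{j-1}=\frac{W(\rho_j)^2}{4T_j}\ge\frac{\kappa_j^2}{4T_j}\,z_j^2\ge\frac{\kappa_j^2}{4T_j}\,z_jz_{j-1}.
\]
Thus $\kappa_j^2/(4T_j)\le1/z_{j-1}-1/z_j$. The right-hand sides sum to at most $1/g$.
\end{proof}

Together the two lemmas show that the different scales of one code share a fixed budget.

\begin{lemma}\label{lem:budget}
Let $(k_i,\alpha_i)$, $0\le i\le m$, be pairs such that $K_i=k_i/\alpha_i$ is nondecreasing and $k^*:=\max_ik_i\le K_0/32$. Let $g>0$, and let $T_0,\dots,T_m>0$ satisfy $T_{i+1}\ge4T_i$ and $T_i\le ngK_i/4$. Suppose that for each $i$ the matrix has a $(k_i,\alpha_i)$-resilient prefix $[\rho_i]$ with $\rho_i\le T_i$ and $\bar w(\rho_i)\ge gK_i$. Then
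\[
\sum_{i=0}^m\frac{K_i^2}{T_i}\le\frac{1296}{g}.
\]
\end{lemma}

\begin{proof}
Put $x_r=p_r$ if $2/n\le p_r\le1/k^*$, and $x_r=0$ otherwise. Fix $i$ and write $\bar w=\bar w(\rho_i)$.

The rows with $p_r\le1/n$ contribute at most $T_i/n\le\bar w/4$ to $\bar w$. In the other discarded rows, $\min\{1,k_ip_r\}\ge k_i/k^*$. By Lemma~\ref{lem:avg}, these contribute at most $8k^*\bar w/K_i\le\bar w/4$. Hence $W(\rho_i)\ge\bar w/2$.

In the retained rows $k_ip_r\le1$, so Lemma~\ref{lem:avg} also gives $K_iQ(\rho_i)\le8\bar w$. Consequently
\[
K_i\bigl(g+Q(\rho_i)\bigr)\le9\bar w\le18\,W(\rho_i).
\]
Apply Lemma~\ref{lem:growth} with $\kappa_i=K_i/18$.
\end{proof}

To bound weights from below we will use a standard estimate.

\begin{fact}\label{fact}
If $0<x\le T$, a set with at most $T$ elements has at most $(eT/x)^x$ subsets of size at most $x$.
\end{fact}

Indeed, for a set of size $\rho\le T$, we have $(x/T)^x\sum_{i\le x}\binom\rho i\le(1+x/T)^\rho\le e^x$.

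\subsection{Known $\alpha$}

\begin{theorem}\label{thm:lower}
Let $0<\alpha\le1/32$, $k\ge2$ and $n\ge K^8$, and put $L=\log\min\{k,1/\alpha\}$. Let $I$ be the set of integers $k'$ with $\max\{2,\alpha k\}\le k'\le k$. For an $(n,\alpha)$-URSC with elongation $\tau$, put
\[
\Gamma=\max_{k'\in I}\frac{\tau(n,k')+1}{(k'/\alpha)^2}.
\]
\begin{itemize}
\item[(a)] If $g>0$ and $\bar w(\tau(n,k')+1)\ge gk'/\alpha$ for all $k'\in I$, then $\Gamma\ge gL/7776$.
\item[(b)] In all cases, $\Gamma=\Omega(L\log n/\log K)$, with an absolute constant.
\end{itemize}
\end{theorem}

\begin{proof}
(a) We may assume $\Gamma\le gL$. Define $m\ge0$ by
\[
m+1=\min\bigl\{\lfloor\log k\rfloor,\ \lfloor\log(1/\alpha)\rfloor-4\bigr\},
\]
so that $m+1\ge L/6$ and $2^m\le1/(32\alpha)$. For $0\le i\le m$, take
\[
k_i=2^{\lfloor\log k\rfloor-m+i},\qquad \alpha_i=\alpha,\qquad T_i=\Gamma K_i^2 .
\]
All $k_i$ belong to $I$, and $k_m=2^mk_0\le K_0/32$. Also $T_i\le gLKK_i\le ngK_i/4$, because $n\ge K^8$. Lemma~\ref{lem:budget} gives $(m+1)/\Gamma\le1296/g$.

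(b) Since $L\le\log K$, we may assume $\Gamma\le\log n$. Fix $k'\in I$. Its prefix has at most $K^2\log n$ rows. Put $x=\log n/(8\log K)\ge1$ and $d=\lfloor x\rfloor$. By Fact~\ref{fact} and $K\ge64$, the number of sets of at most $d$ rows of the prefix is at most
\[
(8eK^2\log K)^x\le K^{4x}=\sqrt n .
\]
Mark a column if it is the only column containing some such set. At most $\sqrt n\le n/2$ columns are marked.

Let $v$ be unmarked, with weight $w$ in the prefix. Any $d$ or fewer of these $w$ ones lie in another column. So at most $k'-1$ other columns suffice to cover $\min\{w,(k'-1)d\}$ of them. By~\eqref{eq:al} this minimum is less than $\alpha w\le w$, and therefore $w>(k'-1)d/\alpha$. The average weight is thus at least $dk'/(4\alpha)$. Apply (a) with $g=d/4\ge\log n/(64\log K)$.
\end{proof}

\begin{corollary}\label{cor:lower}
Let $\alpha\le1/32$ and $n\ge\alpha^{-24}$. Every $(n,\alpha)$-URSC has $\tau(n,k)=\Omega(K^2\log n)$ for some $k\le\lceil1/\alpha\rceil$. If its prefixes have average weight $\Omega(K\log n)$ for all these $k$, then $\tau(n,k)=\Omega(K^2\log(1/\alpha)\log n)$ for one of them.
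\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:lower} with $k=\lceil1/\alpha\rceil$. For this value, $L=\log(1/\alpha)$ and $K\le\alpha^{-3}$.
\end{proof}

For $\alpha=n^{-1/24}$ and any single known $k$, there is a code with shift resilience, flip resilience and isolation of length $O(K^2)$; see Appendix~\ref{app}. In this regime, Corollary~\ref{cor:lower} therefore shows that universality costs a factor $\Omega(\log n)$.

\subsection{Unknown $\alpha$}

An oblivious code must also work for $k=2$ and $\alpha=1$. This forces many columns to share their first $\Omega(\log n)$ ones, which removes the factor $\log K$ lost in Theorem~\ref{thm:lower}(b).

\begin{theorem}\label{thm:iff}
For a nondecreasing function $f:[2,\infty)\to[1,\infty)$, the following are equivalent.
\begin{itemize}
\item[(i)] $\sum_{j\ge1}1/f(2^j)<\infty$.
\item[(ii)] There is a constant $C>0$ such that, for every $n\ge2$, some oblivious URSC has $\tau(n,k,\alpha)\le CK^2f(K)\log n$ for all $2\le k\le n$ and $\alpha\in[1/n,1]$.
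\item[(iii)] The statement in (ii) holds for infinitely many $n$.
\end{itemize}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:obl}(c) shows that (i) implies (ii), and (ii) clearly implies (iii). Assume (iii). After multiplying $f$ by $C+1$, we have $\tau(n,k,\alpha)+1\le K^2f(K)\log n$. We will use only $k=2$.

\medskip
\textbf{Weights.}
Put $c=4f(2)$ and $\rho=\tau(n,2,1)+1\le c\log n$. By~\eqref{eq:al}, the columns are pairwise distinct on $[\rho]$. Choose $\gamma\in(0,1]$, depending only on $c$, with $\gamma\log(ec/\gamma)\le1/2$. Put $d=\lfloor\gamma\log n\rfloor$, and let $n$ be large enough that $d\ge1$ and $n\ge4$.

The \emph{head} of a column is the set of its first $d$ ones in $[\rho]$, or the set of all its ones there if it has fewer. By Fact~\ref{fact}, there are at most $(ec/\gamma)^{\gamma\log n}\le\sqrt n$ possible heads. So at least $n/2$ columns share their head with another column. A shared head has exactly $d$ elements, since otherwise the two columns would agree on $[\rho]$.

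Let $v$ have a shared head, and let $w$ be its weight in some $(2,\alpha)$-resilient prefix. Another column covers its first $\min\{w,d\}$ ones. By~\eqref{eq:al}, $\min\{w,d\}<\alpha w\le w$, and so $w>d/\alpha$. Every $(2,\alpha)$-resilient prefix therefore has average weight at least $d/(2\alpha)=dK/4$.

\medskip
\textbf{Summation.}
Fix $m$. For $0\le i\le m$, take
\[
k_i=2,\qquad \alpha_i=2^{-i-5},\qquad K_i=2^{i+6},\qquad T_i=K_i^2f(K_i)\log n,\qquad g=d/4 .
\]
If $n$ is large enough in terms of $m$ and $f$, then $\alpha_m\ge1/n$ and all hypotheses of Lemma~\ref{lem:budget} hold. Since $d\ge\frac12\gamma\log n$, the lemma gives
\[
\sum_{i=0}^m\frac1{f(2^{i+6})}\le\frac{1296\log n}{g}\le\frac{10368}{\gamma}.
\]
The right-hand side does not depend on $m$, which proves (i).
\end{proof}

\section{Code Applications}\label{sec:app}

Consider $n$ stations with distinct identifiers on a shared channel with synchronous rounds. At most $k$ of them wake up, in arbitrary rounds, and they know neither $k$ nor the global time. A transmission succeeds if no other station transmits in the same round.

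\begin{corollary}
Schedules with the following property can be computed deterministically in time polynomial in $n$. For all $2\le k\le n$ and $\alpha\in[1/n,1]$ there is a number $\rho=O(K^2\log^2(2/\alpha)\log n)$ such that more than a $1-\alpha$ fraction of each station's transmissions in its first $\rho$ rounds succeed. In particular, every station succeeds within $O(k^2\log n)$ rounds of waking up.
\end{corollary}

\begin{proof}
Station $v$ repeats column $v$ of the matrix from Theorem~\ref{thm:obl}(a), starting when it wakes up. During the first $t$ rounds of $v$, the transmissions of any other station form a subset of a cyclic shift of that station's column. Apply~\eqref{eq:res}, with $\alpha=1$ for the last claim.
\end{proof}

The neighborhood learning and local broadcast algorithms of~\cite{DK} for beeping networks take as input a URSC with $\alpha=3/4$ and length $O(\Delta^2\log n)$, valid for $k\le\Delta$. Section~\ref{sec:short} supplies such a code deterministically.

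\section{Open Directions}

For known $\alpha$, it remains open whether elongation $O(K^2\log n)$ is possible. By Theorem~\ref{thm:lower}(a), such a code would need, for some $k$, a resilient prefix of average weight $O(K\log n/\log(1/\alpha))$. This is the order of the minimum allowed by the counting argument in Theorem~\ref{thm:lower}(b). We know of no construction of such light codes of length $O(K^2\log n)$ for small $\alpha$ and large $n$, even with aligned codewords and known $k$.

A second question concerns constant $\alpha$ and $k=n^{\Omega(1)}$. Length $O(k^2)$ is then possible when $k$ is known, while the best elongation for unknown $k$ is $O(k^2\log n)$. Our lower bounds do not use shifts and do not decide which order is correct.

\appendix

\section{Codes for Known $k$}\label{app}

The separation after Corollary~\ref{cor:lower} uses the following lemma with $d=24$. It is a routine variant of the Reed--Solomon constructions of~\cite{KS,AGM}, included for completeness.

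\begin{lemma}
Let $2\le k\le n$ and $0<\alpha\le1$, and let $d\ge1$ be an integer with $K^d\ge n$. There is a matrix with $n$ columns and $O(d^2K^2)$ rows whose full set of rows is $(k,\alpha)$-resilient.
\end{lemma}

\begin{proof}
Choose a prime $p$ between $6(d+1)K$ and $12(d+1)K$. Take $n\le p^d$ distinct polynomials over $\mathbb F_p$ of the form
\[
\varphi(x)=x^{d+2}+a_dx^d+\dots+a_1x .
\]
The column of $\varphi$ is $A_\varphi=\{px+\varphi(x):0\le x<p\}\subseteq\Z_{p^2}$, where values of $\varphi$ are taken in $\{0,\dots,p-1\}$. It has weight $p$.

Let $\varphi\ne\psi$, and let $s=ps_1+s_0$ with $0\le s_0,s_1<p$. If $px+\varphi(x)+s\in A_\psi$, then $x$ is a root of
\[
\psi(x+\delta)-\varphi(x)-s_0
\]
for some $\delta\in\{s_1,s_1+1\}$, according to the carry. This polynomial has degree at most $d+1$, and it is nonzero. Indeed, if $\delta\ne0$ in $\mathbb F_p$, its coefficient of $x^{d+1}$ is $(d+2)\delta\ne0$. If $\delta=0$, then $\psi-\varphi$ is nonconstant.

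Hence $|A_\psi\cap(A_\varphi+s)|\le2(d+1)$ for every shift $s$. The left-hand side of~\eqref{eq:res} is therefore at most $6(d+1)(k-1)<\alpha p$.
\end{proof}

\end{document}
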